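\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rk}[prop]{Remark}

\newcommand{\ball}{\mathbf{B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the finiteness theorem for vanishing homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valette proved that the vanishing homology of a closed set, definable in an o-minimal expansion of a real closed field, can be read off from the ordinary homology of a finite chain of definable subsets. In particular it is finitely generated. We give a short proof of this theorem in the same generality. The idea is to let a thin chain follow a nearby set of smaller dimension, which is pushed into the skeleton of a triangulation. No bi-Lipschitz change of coordinates and no extension of the field is needed.
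\end{abstract}

\maketitle

\section{Introduction}

When a family of sets degenerates, some cycles of the fibers are flattened onto sets of smaller dimension. The speed at which this happens is a metric feature of the family, which the topology of the fibers does not detect.

In \cite{V}, G. Valette introduced vanishing homology in order to record it. The family is replaced by a single definable set $X$ over a real closed field $R$, and the speed by a convex subgroup $v$ of $R$. The groups $H^v_j(X)$ are built from the chains whose support is \emph{$v$-thin}. As in the intersection homology of Goresky and MacPherson \cite{GM} and the metric homology of Birbrair and Brasselet \cite{BB}, chains are selected by a condition on their supports, and finiteness is not apparent from the definition. The main theorem of \cite{V} asserts that, for $X$ closed, there are definable subsets $X_0\subset X_1\subset\cdots$ of $X$ such that
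$$H_j^v(X)\simeq \im\big(H_j(X_j)\to H_j(X_{j+1})\big).$$

The proof in \cite{V}, the only one we know of, rests on a theorem of \cite{V1} which produces a regular direction after a bi-Lipschitz homeomorphism of the ambient space. It then passes to an elementary extension of $R$, where it constructs Lipschitz cell decompositions, rectilinearizations, and a homotopy defined on a special class of chains. Finally it compares several auxiliary homology theories. We use none of these, and no other result of \cite{V}. Our tools are cell decomposition, triangulation, Hardt's theorem \cite{H} and ordinary homology.

The argument has two parts. We first show that a thin set $D$ of dimension $j$ is sent onto a set of dimension less than $j$ by a continuous map $\phi$ which moves points by at most some $z\in v$. The graph of $\phi$ then lifts $D$ to the space of pairs
$$\{(x,y)\in X\times R^n:\ |x-y|\le z\}.$$
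Think of $x$ as tied to $y$ by a leash of length $z$. We push the points $y$ into the $(j-1)$-skeleton of a triangulation of $R^n$, and Hardt's theorem lets the points $x$ follow inside $X$. The points $y$ sweep out a set of dimension at most $j$, so the points $x$ sweep out a thin set, \emph{however much the trivializations distort distances}. This is why no metric control on the homotopies is needed. Hardt's theorem also shows that one value of $z$ serves for all $D$.

Several ingredients have well-known origins. Maps such as $\phi$ are those which define the widths of Alexandrov and Urysohn (see \cite{G}), and our treatment of unions imitates the finite union theorem for asymptotic dimension \cite{BD}. Cutting a set into graphs of bounded slope is the elementary first step of decompositions such as Kurdyka's \cite{K}. Pushing radially out of simplices is the device of cellular approximation and of the deformation theorem of Federer and Fleming \cite{FF}. For semi-algebraic sets, statements close to Corollary \ref{cor:thin} appear in \cite[\S1]{VV}. Lastly, finite generation of moderately discontinuous homology, a different metric theory, is also obtained by passing to suitable neighborhoods \cite{FHPS}.

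\medskip
\noindent{\bf Content of the paper.} Section \ref{s:def} recalls the definitions and lists the classical facts that we use. In Section \ref{s:collapse} we construct the maps $\phi$. Section \ref{s:main} contains the deformation argument and the main result, Theorem \ref{thm:main}.

\medskip
\noindent{\bf Notations and conventions.} We fix an o-minimal expansion of a real closed field $R$. Apart from $v$, all subsets of $R^n$ are definable (with parameters), and all maps between them are definable and continuous. \emph{Compact} means closed and bounded, and $\dim\emptyset=-1$. We put $I=[0,1]\subset R$ and write $\ball(y,z)$ for the closed ball of center $y$ and radius $z$. For $A\subset R^n$ we set
$$A^z:=\bigcup_{a\in A}\ball(a,z).$$
Chains are definable singular chains with coefficients in an arbitrary abelian group $G$. The support $|c|$ of a $j$-chain $c$ is compact, of dimension at most $j$.

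A {\bf deformation} of $D$ in $Y$ is a map $h:D\times I\to Y$ such that $h_0$ is the inclusion. Its {\bf track} is $h(D\times I)$ and its {\bf end} is $h_1(D)$. It {\bf preserves} $Y'\subset Y$ if $h((D\cap Y')\times I)\subset Y'$. A deformation may be followed by a deformation of any set containing its end.

\section{The vanishing homology.}\label{s:def}

\subsection{Thin sets and thin chains.}
The definitions are those of \cite{V}. Let $v$ be a convex subgroup of $(R,+)$ and let $v_+$ be the set of its positive elements.

\begin{df}
A set $A\subset R^n$ is {\bf $(j;v)$-thin} if $\dim A<j$, or if $\dim A=j$ and there is $z\in v$, $z\geq 0$, such that no orthogonal projection of $A$ to $R^j$ contains a ball of radius $z$. A $j$-chain is {\bf thin} if its support is $(j;v)$-thin.
\end{df}

In particular, only the empty set is $(0;v)$-thin. The groups $H^v_j(X)$ are the homology groups of the complex generated by the thin chains of $X$ which have thin boundary. Sums of thin chains are thin (see Corollary \ref{cor:thin}), so that
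$$H^v_j(X)=\frac{\{\text{thin $j$-cycles of }X\}}{\{\text{thin $j$-cycles which bound a thin $(j+1)$-chain of }X\}}.$$

If $v=\{0\}$, a thin $j$-cycle has a support of dimension less than $j$, in which it bounds. Then all the groups vanish, and Theorem \ref{thm:main} holds with every $X_j$ empty. \emph{From now on $v\neq\{0\}$.}

\subsection{Classical facts.}
We freely use the elementary theory of \cite{vdD}: $C^1$ cell decomposition, the mean value theorem, existence of limits of bounded curves, compactness of images of compact sets, and the properties of dimension. In particular, maps do not raise dimension, and $\dim(cl(A)\setminus A)<\dim A$ for $A\ne\emptyset$. We also need the following three facts.

\medskip
\noindent{\bf (T)} \emph{Triangulation} \cite[Ch.~8]{vdD}. A compact set $E$ is homeomorphic to a finite simplicial complex, in such a way that finitely many given subsets become unions of open simplices.

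Consequently, \emph{if $E_0$ and $E'$ are compact subsets of $E$, some open neighborhood of $E_0$ in $E$ has a deformation in $E$ which preserves $E'$ and ends in $E_0$.} Indeed, after a barycentric subdivision $E_0$ is a full subcomplex. Take the points having a nonzero barycentric coordinate at some vertex of $E_0$, and shrink to zero their coordinates at the vertices outside $E_0$, renormalizing. No point leaves its closed simplex.

\medskip
\noindent{\bf (H)} \emph{Hardt's theorem} \cite[Ch.~9, (1.7)]{vdD}. A map $p:Y\to W$ is \emph{trivial} over $W'\subset W$, compatibly with a subset $Y'$ of $Y$, if there is a homeomorphism $p^{-1}(W')\to W'\times\Phi$ with first component $p$ which sends $Y'\cap p^{-1}(W')$ onto a product $W'\times\Phi'$. Given $p$ and finitely many subsets of $Y$, there is a finite partition of $W$ such that $p$ is trivial over each piece, compatibly with all these subsets at once.

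\medskip
\noindent{\bf (S)} \emph{Singular homology} \cite{W,EW}. Definable singular homology satisfies the Eilenberg--Steenrod axioms, and agrees with simplicial homology on triangulated compact pairs. (The integral chain complexes being free, this holds for every $G$.) By the usual argument, Brouwer's theorem follows: every map from a closed ball to itself has a fixed point.

\section{Collapsing $v$-thin sets.}\label{s:collapse}

\subsection{Collapsible sets.}
The following notion involves the neighborhoods of a set, and not only the set itself. This is what makes it stable under unions.

\begin{df}
A map $\phi:R^n\to R^n$ is {\bf small} if there is $z\in v_+$ such that $|\phi(x)-x|\le z$ for all $x$. A set $A\subset R^n$ is {\bf $j$-collapsible} if for every $z\in v_+$ there is a small map $\phi$ with $\dim\phi(A^z)<j$.
\end{df}

\begin{lem}\label{lem:union}
Let $F\subset R^n$ be $j$-collapsible and let $A\subset R^n$.
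\begin{enumerate}
\item[(i)] Suppose that for every $z\in v_+$ there are a small map $\phi$, a set $S$ with $\dim S<j$, and $z'\in v_+$ such that $\phi(A^z)\subset S\cup F^{z'}$. Then $A$ is $j$-collapsible.
\item[(ii)] If $A$ is $j$-collapsible, so is $A\cup F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a small map $\psi$ with $\dim\psi(F^{z'})<j$. Then $\psi\circ\phi$ is small, and it sends $A^z$ into $\psi(S)\cup\psi(F^{z'})$, which has dimension less than $j$.

(ii) If $\dim \phi(A^z)<j$ and $\phi$ moves points by at most $z_1\in v_+$, then $\phi((A\cup F)^z)\subset\phi(A^z)\cup F^{z+z_1}$. Apply (i).
\end{proof}

\begin{lem}\label{lem:graphs}
A set $A\subset R^n$ of dimension $m\geq 0$ is the union of a set of dimension less than $m$ and of finitely many sets $\Gamma$ of the following form. After a permutation of the coordinates, $\Gamma$ is the image of a map $g(y)=(y,f(y))$, defined on an open set $U\subset R^m$, such that
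\begin{equation}\label{eq:slope}
|g(y)-g(y')|\le n|y-y'|\quad\text{whenever the segment $[y,y']$ lies in $U$.}
\end{equation}
\end{lem}

\begin{proof}
We may assume that $A$ is a $C^1$ cell. Write a basis of a tangent space of $A$ as the columns of an $n\times m$ matrix, and select $m$ rows whose minor has the largest absolute value. By Cramer's rule, the tangent space is the graph, over these $m$ coordinates, of a linear map with entries in $[-1,1]$.

Partition $A$ according to the selected rows. For each piece, put the selected coordinates first and decompose the piece into $C^1$ cells. An $m$-dimensional cell $\Gamma$ so obtained has the same tangent spaces as $A$. Its projection to $R^m$ is therefore an open cell $U$, and $\Gamma$ is the graph of a $C^1$ map $f$ on $U$. The Jacobian matrix of $g$ has entries in $[-1,1]$, hence norm at most $n$, and the mean value theorem gives (\ref{eq:slope}).
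\end{proof}

\subsection{Thin sets are collapsible.}

\begin{prop}\label{prop:collapse}
Every $(j;v)$-thin set $A\subset R^n$ is $j$-collapsible.
\end{prop}

\begin{proof}
We argue by induction on $m=\dim A\le j$, the empty set being collapsible. All sets of dimension less than $m$ are $(j;v)$-thin, hence $j$-collapsible by induction. By Lemma \ref{lem:union}(ii), it is thus enough to treat one of the graphs $\Gamma=g(U)$ of Lemma \ref{lem:graphs}. Its frontier $F:=cl(\Gamma)\setminus\Gamma$ is $j$-collapsible, since $\dim F<m$.

Let $\delta(y):=\dist(y,R^m\setminus U)$, with $\delta=+\infty$ if $U=R^m$. If $y\in U$ and $\delta(y)$ is finite, follow the segment from $y$ to a nearest point of $R^m\setminus U$. By (\ref{eq:slope}), $g$ has a limit along it, which lies in $F$, and
\begin{equation}\label{eq:frontier}
g(y)\in F^{\,n\delta(y)}.
\end{equation}
Fix $z\in v_+$. We check the hypothesis of Lemma \ref{lem:union}(i) for $\Gamma$.

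\medskip
\noindent\emph{First case: $m=j$.} The set $U$ lies in a coordinate projection of $A$. As $A$ is thin, $\delta\le z_0$ on $U$ for some $z_0\in v_+$. By (\ref{eq:frontier}), $\Gamma^z\subset F^{nz_0+z}$, and we take the identity for $\phi$.

\medskip
\noindent\emph{Second case: $m<j$.} Let $\kappa$ be the radial retraction of $R^{n-m}$ onto $\ball(0,(n+1)z)$, and let $\chi:=\min(1,\delta/z)$. For $(y,w)\in R^m\times R^{n-m}$ set
$$\phi(y,w):=\big(y,\;w-\chi(y)\,\kappa(w-f(y))\big)\quad\text{if }y\in U,$$
and $\phi(y,w):=(y,w)$ otherwise. This map is continuous, because $\kappa$ is bounded and the continuous function $\chi$ vanishes off $U$. It moves points by at most $(n+1)z$.

Let $x=(y,w)\in\Gamma^z$, say $|x-g(y_0)|\le z$. If $\delta(y_0)\ge2z$, then $[y_0,y]\subset U$ and $\chi(y)=1$. By (\ref{eq:slope}), $|w-f(y)|=|x-g(y)|\le(n+1)z$, so that $\phi(x)=g(y)$. If $\delta(y_0)<2z$, then $x\in F^{(2n+1)z}$ by (\ref{eq:frontier}). Hence
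$$\phi(\Gamma^z)\subset\Gamma\cup F^{(3n+2)z},$$
and $\dim\Gamma<j$, as required.
\end{proof}

The same proposition yields a criterion for thinness.

\begin{cor}\label{cor:thin}
A bounded set $A\subset R^n$ of dimension at most $j$ is $(j;v)$-thin if and only if $A\subset S^z$ for some $z\in v_+$ and some set $S$ with $\dim S<j$. In particular, subsets and finite unions of bounded $(j;v)$-thin sets are $(j;v)$-thin.
\end{cor}

\begin{proof}
If $A$ is thin, take $S=\phi(A)$, with $\phi$ given by Proposition \ref{prop:collapse}.

Conversely, let $A\subset S^z$. We may assume $\dim A=j\geq1$. Let $\pi:R^n\to R^j$ be an orthogonal projection. We have $\pi(A)\subset\pi(S)^z$ and $\dim\pi(S)<j$. Proposition \ref{prop:collapse}, applied to $\pi(S)$, gives a map $\psi:R^j\to R^j$ which moves points by at most some $z'\in v_+$ and satisfies $\dim\psi(\pi(A))<j$.

For every $y\in R^j$, the map $x\mapsto y+x-\psi(x)$ sends $\ball(y,z')$ to itself. It has a fixed point, which means that $y\in\psi(\ball(y,z'))$. Thus $\psi(\ball(y_0,2z'))\supset\ball(y_0,z')$ for every $y_0$, and so $\pi(A)$ contains no ball of radius $2z'$.

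The set of radii of the balls contained in some orthogonal projection of $A$ to $R^j$ is therefore included in $v$. It is definable and bounded, so it has a least upper bound $s>0$. Then $s/2\in v$, hence $2s\in v$, and no such projection contains a ball of radius $2s$.
\end{proof}

\section{Finiteness of the vanishing homology.}\label{s:main}

\subsection{Two preliminary lemmas.}
The first lemma is purely topological. We write $K_k$ for the $k$-skeleton of a simplicial complex $K$, and identify complexes with their realizations.

\begin{lem}\label{lem:push}
Let $Y'\subset Y$ be compact sets, $K$ a finite simplicial complex, and $p:Y\to K$ a map which is trivial over each open simplex, compatibly with $Y'$. Let $k\ge0$, and let $D\subset Y$ be compact with $\dim p(D)\le k$. Then $D$ has a deformation $h$ in $Y$ which preserves $Y'$, ends in $p^{-1}(K_k)$, and satisfies $\dim p(h(D\times I))\le k+1$.
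\end{lem}

\begin{proof}
We use induction on the number of simplices. If $\dim K\le k$, we do not move $D$. Otherwise, let $\sigma$ be an open simplex of maximal dimension. Put $M:=p(D)$ and choose $o\in\sigma\setminus M$, which is possible since $\dim M<\dim\sigma$.

Let $\rho:K\setminus\{o\}\to K\setminus\sigma$ be the radial retraction from $o$, equal to the identity off $\sigma$. Define a continuous function $\lambda:K\to I$ by $\lambda(o)=0$, by $\lambda=1$ off $\sigma$, and by $y=o+\lambda(y)(\rho(y)-o)$ for $y\in\sigma\setminus\{o\}$. The set
$$M':=\bigcup_{y\in M}[y,\rho(y)]$$
is compact, of dimension at most $k+1$, and $M'\setminus\sigma=\rho(M)$ has dimension at most $k$. Set $E:=p^{-1}(M')$ and $E_0:=p^{-1}(\rho(M))$.

By (T), an open neighborhood $V$ of $E_0$ in $E$ has a deformation in $E$ which preserves $Y'$ and ends in $E_0$. On the compact set $E\setminus V$ we have $\lambda\circ p<1$. Hence there is $\lambda_0\in(0,1)$ such that $V$ contains every point of $E$ at which $\lambda\circ p\ge\lambda_0$.

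Identify $p^{-1}(\sigma)$ with $\sigma\times\Phi$, compatibly with $Y'$. We deform $D$ as follows. The points at which $\lambda\circ p\ge\lambda_0$ stay fixed. A point $(y,\eta)\in\sigma\times\Phi$ of $D$ with $\lambda(y)\le\lambda_0$ keeps its coordinate $\eta$, while $y$ moves linearly to $o+\lambda_0(\rho(y)-o)$. The two rules apply on closed subsets of $D$ and agree on their intersection, so they define a deformation. It takes place in $E$, preserves $Y'$ and ends in $V$.

Follow it by the deformation of $V$. The resulting track lies over $M'$, and the end is a compact set $D_1$ with $p(D_1)\subset\rho(M)$. We conclude by applying the induction hypothesis to $D_1$ and to the restriction of $p$ over $K\setminus\sigma$.
\end{proof}

The second lemma deals with two parameters. One of them, $z$, will be the length of the leash. The other, $r$, is only there because $X$ may be unbounded. Call {\bf $v$-cell} a set of the form
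$$Q=\{(z,r)\in R^2:\ a<z<b,\ r>\xi(z)\},$$
where $0\le a\in v$, where $b\in R\cup\{+\infty\}$ exceeds every element of $v$, and where $\xi\ge0$ is a continuous function on $(a,b)$. The open quadrant $P:=(0,+\infty)^2$ is a $v$-cell.

\begin{lem}\label{lem:cell}
Let $Q$ be a $v$-cell.
\begin{enumerate}
\item[(i)] In any finite partition of $Q$, some piece contains a $v$-cell.
\item[(ii)] Given $z_1\in v$ and $r_1\in R$, there is $(z,r)\in Q$ with $z_1\le z\in v$ and $r_1\le r$.
\item[(iii)] Any two points of $Q$ are joined by a path in $Q$ along which $z$ is monotone.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take a cell decomposition of $R^2$ compatible with the pieces. Among the points which subdivide the $z$-axis, let $a'$ be the largest one lying in $v$, and let $b'$ be the next one (or $+\infty$). The top cell over $(a',b')$ is a $v$-cell contained in one piece. Assertion (ii) holds because $v$ has no largest element. For (iii), interpolate $z$ and $r-\xi(z)$ linearly.
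\end{proof}

\subsection{The main result.}
In this subsection $X\subset R^n$ is closed. We first deform all the thin subsets of $X$ into one fixed tube.

\begin{prop}\label{prop:tube}
Let $j\ge1$ and let $A\subset X$ be compact with $\dim A<j$. There are $z_0\in v_+$ and a compact set $S\subset R^n$, with $A\subset S$ and $\dim S<j$, having the following property. Every compact $(j;v)$-thin set $D\subset X$ has a deformation in $X$ which preserves $A$, has a $(j+1;v)$-thin track, and ends in $X\cap S^{z_0}$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $S$ and $z_0$.} For $t=(z,r)\in P$ put
$$W_t:=\ball(0,r),\qquad Y_t:=\{(x,y)\in X\times W_t:\ |x-y|\le z\},$$
and let $Y'_t$ be the part of $Y_t$ where $x\in A$. These sets are compact, since $X$ is closed. Let $p_t:Y_t\to W_t$ be the projection $(x,y)\mapsto y$. Letting $t$ vary, we get total spaces $Y'\subset Y$ and $W$, and maps $Y\overset{p}{\to}W\to P$.

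By (H), there is a finite partition of $W$ such that $p$ is trivial over each piece, compatibly with $Y'$. By (H) again and Lemma \ref{lem:cell}(i), the map $W\to P$ is trivial over some $v$-cell $Q$, compatibly with these pieces. Triangulate one fiber $W_t$, $t\in Q$, compatibly with the pieces, and carry this triangulation to the other fibers by the trivialization. We obtain a finite complex $K$ and a definable family of homeomorphisms $\theta_t:K\to W_t$, $t\in Q$, such that $\theta_t^{-1}\circ p_t$ is trivial over each open simplex, compatibly with $Y'_t$. For $t=(z,r)\in Q$ set
$$S_t:=A\cup\theta_t(K_{j-1}),\qquad Z_t:=X\cap (S_t)^z.$$
By (H) and Lemma \ref{lem:cell}(i), we may shrink $Q$ so that the family $(Z_t)$ is trivial over $Q$, compatibly with $A\times Q$. Fix $t_0=(z_0,r_0)\in Q$ with $z_0\in v$, and put $S:=S_{t_0}$.

\medskip
\emph{Step 2: deforming $D$ into some $Z_t$.} Proposition \ref{prop:collapse} gives a small map $\phi$ with $\dim\phi(D)<j$. By Lemma \ref{lem:cell}(ii), there is $t=(z,r)\in Q$, with $z\in v$, such that
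$$\widetilde D:=\{(x,\phi(x)):\ x\in D\}\subset Y_t.$$
As $p_t(\widetilde D)=\phi(D)$, Lemma \ref{lem:push} applies to $\widetilde D$ and $\theta_t^{-1}\circ p_t$, with $k=j-1$. Write the resulting deformation as
$$(x,\phi(x))\longmapsto(h_s(x),\,y_s(x))\in Y_t,\qquad s\in I.$$
Then $h$ is a deformation of $D$ in $X$ which preserves $A$, and $|h_s(x)-y_s(x)|\le z$ for all $x$ and $s$. Since $y_1(x)\in S_t$, the deformation $h$ ends in $Z_t$. Its track lies in $(\Sigma_1)^z$, where $\Sigma_1:=\{y_s(x):x\in D,\ s\in I\}$ has dimension at most $j$.

\medskip
\emph{Step 3: from $Z_t$ to $Z_{t_0}$.} Join $t$ to $t_0$ by a path $\gamma:I\to Q$ as in Lemma \ref{lem:cell}(iii), and put $z':=\max(z,z_0)\in v$. The trivialization of the family $(Z_t)$ along $\gamma$ is a deformation of $Z_t$ in $X$ which preserves $A$ and has image $Z_{\gamma(s)}$ at time $s$. It ends in $Z_{t_0}=X\cap S^{z_0}$. Its track lies in $(\Sigma_2)^{z'}$, where $\Sigma_2:=\bigcup_{s\in I}S_{\gamma(s)}$ has dimension at most $j$.

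Follow $h$ by this deformation. The track of the result is an image of $D\times I$, so it is compact of dimension at most $j+1$. It lies in $(\Sigma_1\cup\Sigma_2)^{z'}$, hence it is $(j+1;v)$-thin by Corollary \ref{cor:thin}.
\end{proof}

\begin{cor}\label{cor:chains}
Let $j\ge1$ and let $A\subset X$ be compact with $\dim A<j$. There is a compact $(j;v)$-thin set $B$, with $A\subset B\subset X$, such that every thin $j$-chain $c$ of $X$ with $|\partial c|\subset A$ can be written
$$c=c'+\partial e,$$
where $c'$ is a $j$-chain of $B$ and $e$ is a thin $(j+1)$-chain of $X$. If $j>\dim X$, we may take $B=A$.
\end{cor}

\begin{proof}
Let $Z:=X\cap S^{z_0}$ be given by Proposition \ref{prop:tube}. Triangulate the compact pair $(Z,A)$ and let $B$ be the $j$-skeleton. It contains $A$. By Corollary \ref{cor:thin}, $B$ is $(j;v)$-thin and every $(j+1)$-chain of $Z$ is thin.

Given $c$, let $h$ be the deformation of $D=|c|$ provided by the proposition. As $h$ preserves $A$, the usual prism formula gives
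$$c=h_{1*}c+\partial e_1+a_1,$$
where $a_1$ is a chain of $A$, and $e_1$ is supported in the track of $h$ and is therefore thin. The chain $h_{1*}c$ is a relative cycle of $(Z,A)$, and $H_j(B,A)\to H_j(Z,A)$ is onto by (S). Hence $h_{1*}c=b+\partial e_2$, where $b$ is a chain of $B$ and $e_2$ a chain of $Z$. Take $c'=b+a_1$ and $e=e_1+e_2$.

If $j>\dim X$, then $H_j(|c|\cup A,A)=0$ by (S), and every $(j+1)$-chain of $X$ is thin. So $B=A$ has the required property.
\end{proof}

\begin{thm}\label{thm:main}
Let $X\subset R^n$ be a closed definable set of dimension $d$, and let $v$ be a convex subgroup of $R$. There are closed and bounded definable subsets
$$\emptyset=X_0\subset X_1\subset\dots\subset X_d=X_{d+1}$$
of $X$, each $X_j$ being $(j;v)$-thin, such that for every coefficient group $G$ and every $0\le j\le d$ the inclusions induce an isomorphism
$$\im\big(H_j(X_j)\to H_j(X_{j+1})\big)\simeq H_j^v(X).$$
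For $j>d$ we have $H^v_j(X)=0$.
\end{thm}

\begin{proof}
Put $X_0:=\emptyset$. For $1\le j\le d+1$, let $X_j$ be the set $B$ that Corollary \ref{cor:chains} attaches to $j$ and $A=X_{j-1}$, choosing $X_{d+1}=X_d$. The construction does not involve $G$.

Let $0\le j\le d$. The $j$-chains of $X_j$ and the $(j+1)$-chains of $X_{j+1}$ are thin. The inclusion therefore induces a homomorphism
$$\iota:H_j(X_j)\to H^v_j(X),$$
whose kernel contains the kernel of $H_j(X_j)\to H_j(X_{j+1})$. It remains to show that $\iota$ is onto and that these two kernels are equal.

\medskip
\noindent\emph{$\iota$ is onto.} For $j=0$, the only thin cycle is $0$. For $j\geq1$, Corollary \ref{cor:chains} writes any thin $j$-cycle $c$ as $c'+\partial e$, with $c'$ in $X_j$ and $e$ thin. Then $c'$ is a cycle of $X_j$ which has the same class as $c$ in $H_j^v(X)$.

\medskip
\noindent\emph{The kernels are equal.} Suppose that a $j$-cycle $\alpha$ of $X_j$ bounds a thin $(j+1)$-chain $c$ of $X$. Corollary \ref{cor:chains}, in degree $j+1$ and with $A=X_j$, gives $c=c'+\partial e$ with $c'$ in $X_{j+1}$. Thus $\alpha=\partial c'$ bounds in $X_{j+1}$.

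\medskip
Finally, the vanishing for $j>d$ is the last assertion of Corollary \ref{cor:chains}, with $A=\emptyset$.
\end{proof}

Since each $X_j$ is homeomorphic to a finite simplicial complex, we recover the finiteness statement of \cite{V}.

\begin{cor}
Let $X$ be closed and definable. The groups $H^v_j(X)$ are subquotients of finite powers of $G$. They are finitely generated if $G$ is, and they are finitely generated $G$-modules if $G$ is a Noetherian ring, for instance a field.
\end{cor}

\end{document}
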